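\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[Likelihood ratio inference for current status data]{Second-order accuracy of likelihood ratio inference for current status data}
\author{Claude}
\date{Autonomous unpublished manuscript}

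\begin{abstract}
Banerjee and Wellner showed that in the current status model the likelihood ratio statistic for the value of the distribution function at a point has a universal limit law. The resulting confidence intervals need no tuning parameters, but their coverage error has been unknown. We prove that it is of order $n^{-2/3}$ up to logarithmic factors, the square of the rate at which the estimator converges. The bound holds whenever the tested probability is rational or algebraic, and for almost every other value; for the remaining values we obtain $n^{-1/2}$ up to logarithmic factors. The exponent $2/3$ is optimal over the smoothness class considered. The proof combines an insertion argument for the maximum of a random walk, which shows that the leading discretization errors cancel, with a lattice point estimate for the boundary of the rejection region.
\end{abstract}

\maketitle

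\section{Introduction}

\subsection{Overview}

Likelihood ratio inference has two advantages in regular parametric models. The limit law contains no unknown parameters, and it is unusually accurate: under Cram\'er's condition its error for $N$ observations is of order $N^{-1}$, against $N^{-1/2}$ for the normal approximation to the estimator (cf.\ \cite{BH}). The first advantage is known to persist in the estimation of a monotone function. This paper shows that the second persists as well, in the canonical example of current status data.

In this model the event times are i.i.d.\ with distribution function $F$. They are inspected at independent times $C_1,\dots,C_n$, which are i.i.d.\ with distribution function $G$. We observe $C_i$ and the indicator $\Delta_i$ that the $i$th event has occurred by time $C_i$. Equivalently, $\Prob(\Delta_i=1\mid C_i)=F(C_i)$, a binary regression with a monotone regression function. The log-likelihood is
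\[
\mathcal L_n(F)=\sum_{i=1}^n\big\{\Delta_i\log F(C_i)+(1-\Delta_i)\log(1-F(C_i))\big\},
\]
and the likelihood ratio statistic for the hypothesis $F(t)=\pi$ is
\[
T_n(t,\pi)=2\Big\{\sup_{\tilde F}\mathcal L_n(\tilde F)-\sup_{\tilde F:\,\tilde F(t)=\pi}\mathcal L_n(\tilde F)\Big\},
\]
where $\tilde F$ ranges over distribution functions. Fix $t_*$, and put $p=F(t_*)$ and $T_n=T_n(t_*,p)$. Suppose that $F$ and $G$ are continuously differentiable near $t_*$ with positive derivatives. Then the maximum likelihood estimator of $p$ converges at rate $n^{-1/3}$ to a multiple of Chernoff's distribution \cite{GW}, and Banerjee and Wellner \cite{BW01} proved that
\begin{equation}\label{eq:BW}
T_n\stackrel{d}{\to}\D .
\end{equation}
Here $\D$ is the integral of the difference between the squared slopes of the unconstrained and the constrained convex minorant of $\B(t)+t^2$, where $\B$ is a standard two-sided Brownian motion. Its law does not depend on $F$, $G$ or $t_*$.

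Our main result gives the accuracy of \eqref{eq:BW}. If $F$ and $G$ are three times continuously differentiable near $t_*$, then for every $x>0$,
\begin{equation}\label{eq:intro}
\big|\Prob(T_n\le x)-\Prob(\D\le x)\big|\le \mathrm{polylog}(n)\cdot
\begin{cases}
n^{-2/3}&\text{if $p$ satisfies Assumption \ref{B}},\\
n^{-1/2}&\text{for every $p$}.
\end{cases}
\end{equation}
Assumption \ref{B} is a Diophantine condition which holds for all rational numbers and for almost all real numbers. In particular, the first bound applies to confidence sets for the median or any other percentile. We also show that the exponent $2/3$ cannot be improved uniformly in $F$.

The statistic effectively uses the $N=n^{2/3}$ observations nearest to $t_*$, so the first bound in \eqref{eq:intro} is the analogue of the parametric rate $N^{-1}$. Two features of the problem work against such a rate. First, $T_n$ is built from maxima of a random walk, and these differ from their Brownian counterparts by a systematic amount of order $N^{-1/2}$ \cite{Sie,AGP}. Second, the responses are binary, so Cram\'er's condition fails. For a binomial proportion this alone produces an error of order $N^{-1/2}$ \cite{BCD}. Most of our work consists in showing that neither effect reaches the distribution of $T_n$ at that order.

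The limit \eqref{eq:BW} has been extended to general monotone response models \cite{Ban}, monotone densities \cite{GJ} and the Cox model \cite{Nane}. The coverage of the intervals has been studied by simulation \cite{BW05,GJ,KFP}, and conservative intervals of a different type are constructed in \cite{KFP}. We know of no earlier rate of convergence in any of these likelihood ratio theorems. The closest result is due to Han and Kato \cite{HK}, who proved a Berry--Esseen bound of order $n^{-1/3}\,\mathrm{polylog}(n)$ for the isotonic least squares estimator with i.i.d.\ additive errors. We use their anti-concentration inequality, together with strong approximation and localization as in their paper, for our first-order estimates. These tools have resolution $n^{-1/3}$, so \eqref{eq:intro} requires a separate analysis of every term of that order. The link between lattice point problems and the accuracy of chi-square approximations goes back to Esseen \cite{Ess}. Diophantine conditions also arise for sums of binomial proportions \cite{DH}.

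Section \ref{sec:main} states the results and sketches the proof. Section \ref{sec:loc} localizes the statistic, and Section \ref{sec:ins} proves the insertion theorem. The upper bound is proved in Section \ref{sec:proof} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:final} lists open questions. Auxiliary proofs and quoted results are in the appendices.

\subsection{Notation}

Throughout, $n$ is large and
\[
\delta=n^{-1/3},\qquad L=\log n,\qquad A=L^6,\qquad v=p(1-p).
\]
The letters $K$ and $c$ denote positive constants which do not depend on $n$ and may differ between occurrences. We write $\tO(u)$ for a quantity of absolute value at most $L^Ku$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-b})$ for every $b$. All such estimates are uniform in the auxiliary parameters. Exceptional events of this size are dropped from expectations without comment, since all integrands have second moments that are polynomial in $n$. The supremum norm is $\|\cdot\|$, and $\psi(u)=u-\lfloor u\rfloor-1/2$. For a path $y$ and a closed interval $I$, let
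\[
M_I(a;y)=\max_{t\in I}\{at-y(t)\}.
\]
We write $M_+$ and $M_-$ when $I$ is the nonnegative and the nonpositive part of the domain of $y$.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}\label{A}
$G$ is continuous. Both $F$ and $G$ are three times continuously differentiable near $t_*$, with $F'(t_*)>0$ and $G'(t_*)>0$.
\end{assumption}

Put $H=F\circ G^{-1}$, $u_*=G(t_*)$, $\gamma=H'(u_*)>0$ and $\kappa=H''(u_*)$. Our constants depend on the model only through $p$, $u_*$, $\gamma$, the radius of a neighborhood of $u_*$ on which $H$ is $C^3$, and a bound for $|H''|$ and $|H'''|$ there.

\begin{assumption}\label{B}
There is $c>0$ such that $|p-r/d|\ge cd^{-3}$ for all integers $r$ and $d\ge1$ with $r/d\ne p$.
\end{assumption}

Assumption \ref{B} is immediate for rational $p$. It holds for algebraic $p$ by Roth's theorem, and for almost every $p$ by the Borel--Cantelli lemma. For general $p$, let $Q_n$ be the least denominator of a fraction $r/d$ with $0<|p-r/d|\le\delta A$. Under Assumption \ref{B} we have $Q_n^{-3}\le K\delta A$.

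\subsection{A parametric benchmark}

Suppose that we were given $N\asymp n^{2/3}$ independent Bernoulli variables with mean exactly $p$. By the local limit theorem, their likelihood ratio statistic has an atom of size at least $cN^{-1/2}$ in any fixed interval $[x_0,x_1]$ with $0<x_0<x_1$. No continuous law approximates it on that interval with error $o(n^{-1/3})$. The nonparametric statistic $T_n$ is more accurate than this for every $p$.

\subsection{Coverage error bounds}

\begin{theorem}[Accuracy of the Banerjee--Wellner approximation]\label{thm:main}
Suppose that Assumption \ref{A} holds, and let $0<x_0<x_1<\infty$. There is $K$ such that for all large $n$,
\[
\sup_{x_0\le x\le x_1}\big|\Prob(T_n\le x)-\Prob(\D\le x)\big|\le(\log n)^K\big(n^{-2/3}+n^{-1/2}Q_n^{-3/2}\big).
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{corollary}[Coverage error]
Suppose that Assumptions \ref{A} and \ref{B} hold, and let $c_\beta>0$ satisfy $\Prob(\D\le c_\beta)=1-\beta$. Then $\{\pi:T_n(t_*,\pi)\le c_\beta\}$ covers $F(t_*)$, and $\{t:T_n(t,p)\le c_\beta\}$ covers the $p$-quantile of $F$, with probability
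\[
1-\beta+O\big(n^{-2/3}(\log n)^K\big).
\]
Without Assumption \ref{B}, the error is $O(n^{-1/2}(\log n)^K)$.
\end{corollary}
\begin{proof}
Both events equal $\{T_n\le c_\beta\}$. Use $Q_n^{-3/2}=\tO(n^{-1/6})$ in the first case and $Q_n\ge1$ in the second.
\end{proof}

\begin{theorem}[Optimality of the exponent]\label{thm:lower}
Let $G$ be uniform on $[0,1]$ and $t_*=p=1/2$. There are $x>0$, $c>0$ and distribution functions $F_n$ on $[0,1]$, with $F_n(1/2)=1/2$, $F_n'(1/2)=1$ and $\sup_n(\|F_n''\|+\|F_n'''\|)<\infty$, such that for all large $n$,
\[
\big|\Prob_{F_n}(T_n\le x)-\Prob(\D\le x)\big|\ge cn^{-2/3}.
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:lower}.
\end{proof}

The bound of Theorem \ref{thm:main} is uniform over such sequences $F_n$, so it is sharp up to the logarithmic factor.

\subsection{Proof sketch}

Let $S$ be the centered and rescaled cumulative sum diagram. The statistic is a weighted integral, over slopes $a$, of the difference between $M_-(a;S)$ and $M_+(a;S)$. The event $\{T_n>x\}$ splits into an upper and a lower rejection event, and we expand the probability of each.

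The first step smooths the indicator of the upper event. A stopping rule finds a short stretch to the left of the origin, the \emph{gap}, in which none of the maxima is attained. Given the data outside the gap, rejection occurs exactly when the sum over the gap exceeds a threshold. The conditional probability of rejection is therefore a smooth function of the threshold, plus a sawtooth term of order $\delta$.

The second step compares the threshold with its Brownian version through a Skorokhod embedding. The Brownian path overshoots each discrete maximum by an amount of order $\delta$. By inserting ladder segments at the maximum, we show that this overshoot is nearly independent of the shape of the path. The threshold does not change when all maxima at a given slope are raised equally, so only the difference between the mean overshoots on the left and on the right survives. This difference, like every other smooth term of order $\delta$, is proportional to $1-2p$ or to $\kappa$. Both change sign when the upper event is replaced by the lower one.

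The last step averages the sawtooth term over the length of the gap. The threshold is a strictly concave function of this length, so van der Corput's method gives cancellation. This is where $Q_n$ enters.

\section{Localization}\label{sec:loc}

\subsection{Preliminary estimates}

Replace $C_i$ by $G(C_i)$. The inspection times become uniform and $F$ becomes $H$. Label them $\dots<u_0<u_*<u_1<\cdots$, and call this sequence the \emph{design}. Given the design, the corresponding responses $Y_i$ are independent Bernoulli variables with means $p_i=H(u_i)$. Put $t_i=i\delta^2$. We call these the grid points, and $[t_{i-1},t_i]$ the $i$th \emph{step}. Let $S$ be linear on each step, with
\[
S(0)=0,\qquad S(t_i)-S(t_{i-1})=\delta(Y_i-p).
\]
Its limit is $X=\sqrt v\,\B+\Gamma$, where $\Gamma(t)=\gamma t^2/2$.

The next identity is an integrated form of the usual switching relation in isotonic estimation. Let $w(a)=v/\{(p+\delta a)(1-p-\delta a)\}$.

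\begin{lemma}\label{lem:rep}
We have $T_n=U_n+V_n$, where
\begin{align*}
U_n&=\frac2v\int_0^{(1-p)/\delta}\big(M_-(a;S)-M_+(a;S)\big)_+w(a)\dd a,\\
V_n&=\frac2v\int_{-p/\delta}^0\big(M_+(a;S)-M_-(a;S)\big)_+w(a)\dd a .
\end{align*}
At most one of $U_n$ and $V_n$ is nonzero.
\end{lemma}

Define $U$ and $V$ in the same way from $X$, with weight $1$ and with the integrals taken over the half-lines. Again at most one of them is nonzero.

Call the design \emph{regular} if $|u_i-u_*-i/n|\le L^3\delta^2$ and $u_i-u_{i-1}\le L^2/n$ whenever $|t_i|\le4L^2$. Define $Z$ by
\[
\E[S(t)\mid\text{design}]=\Gamma(t)+\delta Z(t).
\]

\begin{lemma}\label{lem:design}
The design is regular w.o.p. For a regular design and $|t_i|,|t|\le3L^2$,
\[
p_i=p+\delta\gamma t_i+\tO(\delta^2),\qquad p_i-p_{i-1}=\tO(\delta^3),\qquad Z'(t)=\tO(1).
\]
Moreover, $\E[Z(t);\,\text{regular}]=\kappa t^3/6+\tO(\delta)$.
\end{lemma}

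Both lemmas are proved in Appendix \ref{app:aux}. From here to the end of Section \ref{sec:proof} we condition on a regular design, unless stated otherwise.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For $y=S$ and $y=X$, w.o.p.\ $y\ge-L$ everywhere, $y(1)\le L$, and $y(t)>2L|t|$ for $|t|\ge L^2/2$.
\item[(ii)] W.o.p.\ $|S(t)-S(t')|$ is at most $L|t-t'|^{1/2}$ on $[-1,1]$, and is $\tO(|t-t'|^{1/2})$ on $[-3L^2,3L^2]$.
\item[(iii)] There is a coupling under which $S-X=\tO(\delta)$ on $[-3L^2,3L^2]$ w.o.p.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\E S=\Gamma+\tO(\delta)$ on $[-3L^2,3L^2]$. Since the $p_i$ are monotone, $\E S(t)\ge cL^2|t|$ for all $|t|\ge L^2/2$. Hoeffding's inequality and a union bound over pairs of grid points give (i) and (ii) for $S$. For $X$, use the Gaussian maximal inequality on unit intervals.

For (iii), apply Lemma \ref{lem:sak} on each side of the origin. Changing the Gaussian variances from $p_i(1-p_i)$ to $v$ adds a Gaussian walk with $\tO(\delta^{-2})$ steps of standard deviation $\tO(\delta^2)$. This walk is $\tO(\delta)$ w.o.p., and so is the oscillation of $X$ over any step.
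\end{proof}

\subsection{The threshold}

Fix $x\in[x_0,x_1]$. For a triple $M=(M_1,M_2,M_3)$ of continuous functions on $[0,A]$, put $h=M_2\vee M_3-M_1$. Call $M$ \emph{admissible} if all difference quotients of $h$ lie in $[L^{-11},3L^2]$ and $\int_0^A(M_2-M_3)_+\dd a\le vx/8$. For a continuous weight $\varpi$ with values in $[1/2,2]$, consider the equation
\begin{equation}\label{eq:root}
\int_0^A\big((M_1+z)\vee M_2\vee M_3-M_3\big)\,\varpi\dd a=\frac{vx}2 .
\end{equation}

\begin{lemma}\label{lem:thr}
Let $M$ be admissible. Equation \eqref{eq:root} has a unique root $z(M,\varpi)$, and its left side exceeds $vx/2$ exactly for larger $z$. The root equals $h(\alpha)$ for a unique $\alpha=\alpha(M,\varpi)\in[L^{-2},A/2]$.

Write $z$ and $\alpha$ for the values at $\varpi=1$. Put $\iota(a)=1$ if $a<\alpha$, $\iota(a)=2$ if $a\ge\alpha$ and $M_2(a)>M_3(a)$, and $\iota(a)=3$ otherwise. Let
\[
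\nabla_i(a)=\frac{\one_{i=3}-\one_{i=\iota(a)}}{\alpha},\qquad
\mathcal N=\int_0^Aa\big((M_1+z)\vee M_2\vee M_3-M_3\big)\dd a .
\]
\begin{enumerate}
\item[(i)] If $\tilde M$ is admissible and $\max_i\|\tilde M_i-M_i\|\le u$, then $\tilde z-z$ and $\tilde\alpha-\alpha$ are $\tO(u)$, and
\[
\tilde z-z=\sum_{i=1}^3\int_0^A\nabla_i\,(\tilde M_i-M_i)\dd a+\tO\big(u^2+u\,\mathrm{Leb}\{a:|M_2-M_3|\le2u\}\big).
\]
\item[(ii)] $z(M,w)=z+\delta(1-2p)\mathcal N/(v\alpha)+\tO(\delta^2)$.
\item[(iii)] Suppose that $M^g=(M_1(a)-ga,M_2(a),M_3(a))$ is admissible for $g$ in an interval, and let $f(g)=z(M^g,w)$. Then $f$ is $C^1$, $L^{-3}\le f'\le A/2$, and all difference quotients of $f'$ are at most $-L^{-K}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:aux}. Note that
\begin{equation}\label{eq:sumzero}
\nabla_1(a)+\nabla_2(a)+\nabla_3(a)=0 .
\end{equation}

\subsection{The gap}\label{sec:gap}

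Let $\ell$ and $\bar\ell$ be $L^{-8}$ and $L^2$ rounded down to multiples of $\delta^2$. Put $k_0=\lceil L^{-11}\delta^{-2}\rceil$. Fix an integer $k\in[k_0,2k_0]$, and let $g=k\delta^2$. For $1\le j\le\lfloor L^2\rfloor$, the $j$th \emph{gap} is $[-j\ell-g,-j\ell]$. Associated with it are the intervals
\[
I_1=[-j\ell-g-\bar\ell,\,-j\ell-g],\qquad I_2=[-j\ell,0],\qquad I_3=[0,\bar\ell].
\]
The \emph{triple} of a path $y$ is $(M_{I_i}(\cdot\,;y))_{i\le3}$. Let $J(y)$ be the first $j\le\lfloor L^2\rfloor$ with
\begin{equation}\label{eq:J}
y(-j\ell)-y(-(j-1)\ell)\ge\sqrt\ell,
\end{equation}
and $J(y)=\lfloor L^2\rfloor$ if there is none. Write $J=J(S)$. Let $S^j$ be the path obtained from $S$ by replacing $Y_i$ with $p_i$ in the $j$th gap, and let $\xi_j=\delta\sum_{\rm gap}(Y_i-p_i)$. Then $\xi_j$ is independent of $S^j$, and $\{J=j\}=\{J(S^j)=j\}$.

\begin{lemma}\label{lem:gap}
W.o.p.\ the triples of all the $S^j$ are admissible, and, with $M$ the triple of $S^J$,
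\[
U_n>x\iff\xi_J>z(M,w).
\]
\end{lemma}
\begin{proof}
The slopes of $M_1$ lie in $I_1$, and those of $M_2\vee M_3$ lie in $I_2\cup I_3$. Hence the condition on $h$ always holds. By Lemma \ref{lem:basic}, $M_2\le L\sqrt{j\ell}\le L^{-2}$ and $M_3(a)\ge(a-L)_+$. Thus $\int(M_2-M_3)_+\le2/L$.

The events \eqref{eq:J} are independent, and each has probability at least $c$ by the central limit theorem. So \eqref{eq:J} holds at $j=J$ w.o.p. The oscillation of $S$ on the gap is at most $L\sqrt g<\sqrt\ell$. Every point of the gap therefore lies to the left of $-(J-1)\ell$ and has a larger value of $S$. No such point maximizes $at-S(t)$ over $t\le0$ for any $a\ge0$.

By Lemma \ref{lem:basic}(i), for $a\le2L$ the maxima $M_\pm(a;S)$ are attained in $[-L^2/2,L^2/2]$. For $a\ge2L$ we have $M_-\le L\le M_3$. Hence $vU_n/2$ equals the left side of \eqref{eq:root} with $z=\xi_J$ and $\varpi=w$.
\end{proof}

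\section{Insertion at the maximum}\label{sec:ins}

\subsection{The overshoot problem}

In this section $a\in[0,A]$ and $q=p+\delta a$. The interval $I$ has grid endpoints and length at least $L^{-9}$, and it lies in $[-2L^2,0]$ or in $[0,2L^2]$.

\begin{lemma}[Anti-concentration]\label{lem:anti}
For either endpoint $t$ of $I$ and all $u>0$,
\[
\sup_{b\in\R}\Prob\big(|M_I(a;S)-(at-S(t))-b|\le u\big)=\tO(u+\delta).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(iii) we may replace $S$ by $X$ and $u$ by $u+\delta L^K$. The variable is then the supremum of a Brownian motion with an $\tO(1)$-Lipschitz drift. Rescale to $[0,1]$ and apply Lemma \ref{lem:HK}.
\end{proof}

Relabel the steps of $I$ as $1,\dots,m$, moving away from the origin. Let $\varsigma=+1$ if $I$ is on the left and $\varsigma=-1$ if it is on the right, and put
\[
R_l=\sum_{i\le l}\varsigma(Y_i-q),\qquad0\le l\le m .
\]
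Then $\delta R_l$ is the increment of $at-S(t)$ over the first $l$ steps. We attach to the steps \emph{marks} $\mu_i$, which are independent given $Y$. The mark $\mu_i$ has the law of $\max\varsigma\omega$, where $\omega$ is a standard Brownian motion stopped on leaving $(-q,1-q)$ and conditioned to end at $Y_i-q$. The \emph{overshoot} is
\[
\eta_I(a)=\max_{1\le i\le m}(R_{i-1}+\mu_i)-\max_{0\le l\le m}R_l\in[0,1].
\]
Let $\sigma_I(a)$ be the maximizer of $at-S(t)$ on $I$ that is closest to the origin. Fix a large constant $K_0\ge1$, and let $D_I(a)$ be the diameter of the set of grid points $t\in I$ with $at-S(t)\ge M_I(a;S)-\delta L^{K_0}$.

Asymptotic independence of the discretization error of a maximum from the path is classical for Gaussian walks \cite{AGP}. We need a version for Bernoulli steps with error $\tO(\delta)$, uniformly in $q$.

\begin{theorem}[Insertion]\label{thm:ins}
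There are numbers $\rho^\pm(q)$, depending only on $q$, with the following property. One can construct a marked sequence $Y^+$, equal to $Y$ outside $I$, and a pair $(\lambda,\eta^*)\in\mathbb N\times[0,1]$ independent of $Y$, such that:
\begin{enumerate}
\item[(i)] $\Prob(\lambda\ge l)\le L^Kl^{-1/2}$ for all $l\ge1$, and $\E\eta^*=\rho^\varsigma(q)+O(\delta)$;
\item[(ii)] the laws of the marked sequences $Y^+$ and $Y$ are at total variation distance $\tO(\delta)$;
\item[(iii)] outside an event of probability $\tO(\delta)$, the quantities computed from $Y^+$ satisfy
\[
\|S^+-S\|=\tO(\delta\sqrt\lambda),\qquad\eta_I^+(a)=\eta^*,\qquad D_I^+(a)\le\delta^2\lambda .
\]
\end{enumerate}
\end{theorem}

Integrating the tail bound in (i) gives
\begin{equation}\label{eq:lam}
\E[1\wedge\delta\sqrt\lambda]=\tO(\delta).
\end{equation}
Since $D_I(a)\le2L^2$, parts (ii) and (iii) then give
\begin{equation}\label{eq:diam}
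\E\sqrt{D_I(a)}+\E D_I(a)=\tO(\delta).
\end{equation}

The numbers $\rho^\pm$ are the constants of Siegmund's corrected diffusion approximation \cite{Sie}. We identify them in Appendix \ref{app:aux}, where we also prove the one relation between them that we need.

\begin{lemma}\label{lem:rho}
$\rho^+(q)-\rho^-(q)=(1-2q)/3$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:ins}}

\emph{Construction.} Let $r=\lceil L^{K_0+2}\rceil$. Take two independent marked walks whose steps are $\varsigma(Y'-q)$ with $Y'$ Bernoulli$(q)$. Stop the first at its $r$th strict ascending ladder epoch, and call it the \emph{ascent}. Stop the second at its $r$th weak descending ladder epoch, reverse the order of its steps, and call the result the \emph{descent}. Reversed ladder segments are also the building blocks of Tanaka's construction of a conditioned walk \cite{Tan}.

The ascent ends at a strict maximum, and the descent never exceeds its starting point. Their concatenation is the \emph{peak}. Let $\lambda$ be its number of steps and $\eta^*$ its overshoot. Let $s$ be the first index that maximizes $R$. If $s+\lambda\le m$, we say that the peak \emph{fits}. In that case insert it after step $s$, and delete the last $\lambda$ steps of $I$. Otherwise put $Y^+=Y$.

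\emph{Proof of (i).} Stop one of the centered walks when it leaves $(-\sqrt l,0]$. By optional stopping, it leaves at the bottom with probability at most $l^{-1/2}$, and the mean exit time is $O(\sqrt l)$. Hence a ladder segment has length at least $l$ with probability $O(l^{-1/2})$. The same argument applies to descending segments. Thus $\E[\lambda\wedge l]\le Kr\sqrt l$, which gives the tail bound.

Each segment has height at least $c$ with probability at least $c$. So the ascent and the descent both have total height at least $cr$, except with probability $O(e^{-cr})$. List the segments outwards from the top of the peak. Once both total heights exceed $1$, further segments do not change the overshoot. Hence $\E\eta^*$ converges exponentially fast as $r\to\infty$, uniformly in $q$. We define $\rho^\varsigma(q)$ to be the limit.

\emph{Proof of (iii).} W.o.p., simultaneously for all $l\le m$, the walk $R$ and the first $m$ steps of the two auxiliary walks oscillate by $\tO(\sqrt l)$ over any $l$ consecutive steps. This gives the bound on $\|S^+-S\|$.

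If the peak does not fit, the same estimate gives $\max R-R_m=\tO(\sqrt\lambda)$. By independence, Lemma \ref{lem:anti} and \eqref{eq:lam}, this has probability $\tO(\delta)$. If it fits, then w.o.p.\ all points of the new walk outside the peak lie at least $cr>L^{K_0}+1$ below its top. The other two assertions follow.

\emph{Proof of (ii).} The marks have the same conditional law in both sequences, so we ignore them. Suppose that the peak fits. We claim that $Y^+$ determines $s$, the ascent and the descent. The top of the peak is the first maximum of $R^+$. The index $s$ is the $r$th strict ladder epoch before it, counting $0$ as an epoch. The descent ends at the $r$th index $l$ after the top for which $R^+_l\ge R^+_i$ for all $i>l$. This proves the claim.

Let $b_\pi(y)=\pi^y(1-\pi)^{1-y}$. For a word $y\in\{0,1\}^m$ obtained by a fitting insertion, the claim gives
\[
\Prob(Y^+=y,\ \text{fit})\le\prod_{i\le s}b_{p_i}(y_i)\prod_{s<i\le s+\lambda}b_q(y_i)\prod_{i>s+\lambda}b_{p_{i-\lambda}}(y_i)=\Prob(Y=y)\,e^{-\Lambda(y)},
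\]
where
\[
\Lambda(y)=\sum_{s<i\le s+\lambda}\log\frac{b_{p_i}(y_i)}{b_q(y_i)}+\sum_{s+\lambda<i\le m}\log\frac{b_{p_i}(y_i)}{b_{p_{i-\lambda}}(y_i)} .
\]
The total variation distance is therefore at most
\[
\Prob(\text{no fit})+\E\big[(1-e^{\Lambda(Y^+)})_+;\ \text{fit}\big].
\]

To bound $\Lambda$, first give deterministic values to $s$ and to the lengths of the ascent and the descent. The first sum then has $\lambda$ independent terms, of size $\tO(\delta)$ and with means $\tO(\delta^2)$. The second has $\tO(\delta^{-2})$ independent terms, of size $\tO(\lambda\delta^3)$ and with means $\tO(\lambda^2\delta^6)$. Apply Hoeffding's inequality and a union bound over the three deterministic values. Since $\lambda\le m=\tO(\delta^{-2})$, we find that w.o.p., if the peak fits,
\[
\Lambda(Y^+)=\tO(\delta\sqrt\lambda+\delta^2\lambda+\delta^4\lambda^2)=\tO(\delta\sqrt\lambda).
\]
Now (ii) follows from \eqref{eq:lam}. \qed

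\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A one-sided expansion}

\begin{proposition}\label{prop:one}
There are numbers $c_1,c_2=\tO(1)$, depending only on $(n,x,v,\gamma)$, such that unconditionally
\[
\Prob(U_n>x)=\Prob(U>x)+\delta\{(1-2p)c_1+\kappa c_2\}+\tO\big(\delta^2+\delta^{3/2}Q_n^{-3/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace each observation $(u_i,Y_i)$ by $(1-u_i,1-Y_i)$. This gives the model with regression function $1-H(1-\cdot)$, considered at $1-u_*$. The path $S(t)$ becomes $S(-t)$, and $V_n$ becomes $U_n$. The numbers $v$, $\gamma$ and $Q_n$ are unchanged, while $1-2p$ and $\kappa$ change sign. Also $U$ and $V$ have the same law. Adding the expansions for the two models gives
\[
\Prob(T_n>x)=\Prob(U+V>x)+\tO\big(\delta^2+\delta^{3/2}Q_n^{-3/2}\big).
\]
Since $x_0$ and $x_1$ are arbitrary, \eqref{eq:BW} shows that $U+V$ has the law of $\D$.
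\end{proof}

The rest of the section proves Proposition \ref{prop:one}. Fix $k$ and $j$ as in Section \ref{sec:gap}. The quantities $M_i$, $z$, $\alpha$, $\nabla_i$ and $\mathcal N$ are functionals of a path through its triple. They refer to $S^j$ when no path is indicated. Terms involving an inadmissible triple are set to zero. Let $\varphi_g$ and $\bar\Phi_g$ be the density and the survival function of $N(0,vg)$, and put $\Gamma_\circ=\Gamma(-j\ell)-\Gamma(-j\ell-g)$. Define
\begin{align*}
\Xi_i(a;y)&=\one_{J(y)=j}\,\varphi_g(z)\nabla_i(a),\\
\Psi(y)&=-\one_{J(y)=j}\,\varphi_g(z)\Big\{\frac{\mathcal N}{v\alpha}-\frac{z\Gamma_\circ}{2vg}+\frac16\Big(1-\frac{z^2}{vg}\Big)\Big\},
\end{align*}
where the right sides are computed from $y$. Both are $\tO(1)$. We abbreviate $\eta_{I_i},\sigma_{I_i},D_{I_i}$ to $\eta_i,\sigma_i,D_i$.

\subsection{The rejection probability of the walk}

By Lemma \ref{lem:design}, $\xi_j$ has variance $vg+\delta(1-2p)\Gamma_\circ+\tO(\delta^2)$ and standardized third cumulant $\delta(1-2p)/\sqrt{vg}+\tO(\delta^2)$. Put $z_n=z(M,w)$. Apply Lemma \ref{lem:Mik} to $\Prob(\xi_j>z_n\mid S^j)$, and expand the smooth terms using Lemma \ref{lem:thr}(ii). With Lemma \ref{lem:gap}, this gives
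\begin{equation}\label{eq:walk}
\Prob(U_n>x)=\sum_j\Big\{\E[\one_{J=j}\bar\Phi_g(z)]+\delta(1-2p)\E\Psi(S^j)+\delta\,\mathcal W_{j,k}\Big\}+\tO(\delta^2),
\end{equation}
where the sawtooth term is
\[
\mathcal W_{j,k}=\E\Big[\one_{J=j}\,\varphi_g(z_n)\,\psi\Big(\sum_{\rm gap}p_i+z_n/\delta\Big)\Big].
\]

\subsection{The rejection probability of the limit}

Realize $Y_i-p_i$ as the endpoint of a standard Brownian path $\omega_i$, stopped at its exit time $\tau_i$ from $(-p_i,1-p_i)$. The paths are independent, and the $\tau_i$ are uniformly sub-exponential. The martingales $\omega^2-t$ and $\omega^3-3t\omega$ give
\begin{equation}\label{eq:tau}
\E[\tau_i\mid Y_i]=p_i(1-p_i)+(1-2p_i)(Y_i-p_i)/3 .
\end{equation}
Rescale each piece to $\delta\omega_i(v\,\cdot/\delta^2)$, which has duration $\delta^2\tau_i/v$. Build a path $W^j$ outwards from the origin. To the right, concatenate the pieces of $I_3$. To the left, concatenate the negatives of the pieces of $I_2$, then a constant stretch of duration $g$, and then the negatives of the pieces of $I_1$. Let $\theta(t)$ be the time in $W^j$ that corresponds to the grid point $t$, so that
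\begin{equation}\label{eq:embed}
W^j(\theta(t))=S^j(t)-\Gamma(t)-\delta Z(t).
\end{equation}
Let $\tilde M_i(a)$ be the maximum of $at-W^j(t)-\Gamma(t)$ over the part that corresponds to $I_i$.

The increments of $\theta(t)-t$ over the steps are independent, sub-exponential at scale $\delta^2$, and have means $\tO(\delta^3)$. By Bernstein's inequality, w.o.p.\ the function
\[
\Theta(t)=(a-\gamma t)(\theta(t)-t)+\delta Z(t)
\]
is $\tO(\delta)$ and satisfies $\Theta(t)-\Theta(t')=\tO(\delta|t-t'|^{1/2})$ on the grid. The same bounds hold for $\theta(t)-t$, and every piece has duration $\tO(\delta^2)$. By \eqref{eq:embed}, the maximum over the piece of a step $l$ with inner endpoint $t$ is then
\[
at-S^j(t)+\Theta(t)+\delta\max\varsigma\omega_l+\tO(\delta^2).
\]

We may couple $\max\varsigma\omega_l$ with a mark $\mu_l$ as in Section \ref{sec:ins}, so that they differ by $O(|p_l-q|)=\tO(\delta)$. Indeed, for $\varsigma=+1$ the mark equals $1-q$ when $Y_l=1$. When $Y_l=0$, the gambler's ruin formula shows that its upper $u$-quantile is $q(1-q)(1-u)/(q+u(1-q))$, which is Lipschitz in $q$. The case $\varsigma=-1$ is symmetric.

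Only grid points at which $at-S^j(t)\ge M_i(a)-\tO(\delta)$ compete for the maximum. Taking $K_0$ large, we obtain w.o.p.
\begin{equation}\label{eq:Mdiff}
\tilde M_i(a)-M_i(a)=\delta\eta_i(a)+\Theta(\sigma_i(a))+\tO\big(\delta^2+\delta\sqrt{D_i(a)}\big).
\end{equation}
In particular $\|\tilde M_i-M_i\|=\tO(\delta)$, and $\tilde M$ is admissible w.o.p.

Now take $W^J$, replace its constant stretch by an independent Brownian stretch with variance $v$ per unit time, and prolong both ends in the same way. Since $J\ell/\delta^2$ is a stopping time for the sequence $\omega_0,\omega_{-1},\dots$, the strong Markov property shows that the result has the law of $\sqrt v\,\B$. We use it to define $X$ and $U$.

The rise of this $X$ across the block in \eqref{eq:J} is at least $\sqrt\ell-\tO(\delta)$, and its oscillation on the new stretch is at most $L\sqrt g$, w.o.p. The proof of Lemma \ref{lem:gap} therefore applies. It shows that w.o.p.\ $U>x$ exactly when the Brownian increment over the new stretch exceeds $\tilde z=z(\tilde M,1)$. That increment is $N(0,vg)$ and independent of $(J,W^J)$. Hence
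\[
\Prob(U>x)=\sum_j\E[\one_{J=j}\bar\Phi_g(\tilde z)]+O(\delta^2).
\]

Expand $\bar\Phi_g$ around $z$, and use Lemma \ref{lem:thr}(i) and \eqref{eq:Mdiff}. The remainder in \eqref{eq:Mdiff} has mean $\tO(\delta^2)$ by \eqref{eq:diam}. So does the remainder in Lemma \ref{lem:thr}(i), by Lemma \ref{lem:anti} and the independence of $M_2$ and $M_3$. Subtracting from \eqref{eq:walk}, we get
\begin{equation}\label{eq:diff}
\begin{split}
\Prob(U_n>x)-\Prob(U>x)={}&\delta\sum_j\big\{(1-2p)\E\Psi(S^j)+\mathcal W_{j,k}\big\}+\tO(\delta^2)\\
&+\sum_{j,i}\int_0^A\E\big[\Xi_i(a;S^j)\{\delta\eta_i(a)+\Theta(\sigma_i(a))\}\big]\dd a .
\end{split}
\end{equation}

\subsection{The terms of order $\delta$}

We first record a stability property. Let $\mathrm{mar}(a;y)$ be the smallest of the numbers
\[
|a-\alpha|,\qquad|M_2(a)-M_3(a)|,\qquad\big|y(-l\ell)-y(-(l-1)\ell)-\sqrt\ell\big|\quad(l\le j),
\]
computed from $y$. Suppose that $y$ and $y'$ have admissible triples and $\|y-y'\|\le u$. Lemma \ref{lem:thr}(i) gives
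\begin{equation}\label{eq:stab}
|\Xi_i(a;y)-\Xi_i(a;y')|+|\Psi(y)-\Psi(y')|=\tO\big(1\wedge u+\one\{\mathrm{mar}(a;y)\le L^Ku\}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:mar}
\int_0^A\Prob\big(\mathrm{mar}(a;S^j)\le u\big)\dd a=\tO(1\wedge u+\delta).
\end{equation}
For the first of the three types of margin this follows from Fubini's theorem, for the second from Lemma \ref{lem:anti}, and for the third from the Berry--Esseen theorem.

\emph{The overshoots.} Apply Theorem \ref{thm:ins} to $I_i$. The gap lies outside $I_i$, so $S^{j,+}-S^j=S^+-S$. By part (ii), the triple of $S^{j,+}$ is admissible except with probability $\tO(\delta)$. By parts (ii) and (iii),
\[
\E[\Xi_i(a;S^j)\eta_i(a)]=\E[\Xi_i(a;S^{j,+})\eta^*]+\tO(\delta).
\]
We now replace $S^{j,+}$ by $S^j$, using \eqref{eq:stab} with $u=L^K\delta\sqrt\lambda$. The variable $\lambda$ is independent of $S^j$. By part (i), it is stochastically dominated by a variable that satisfies \eqref{eq:lam} and whose law does not depend on $a$. So \eqref{eq:mar} shows that the replacement costs $\tO(\delta)$ after integration over $a$. Finally, $\eta^*$ is independent of $S^j$. By \eqref{eq:sumzero} and Lemma \ref{lem:rho},
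\begin{equation}\label{eq:over}
\begin{split}
\sum_i\int_0^A\E[\Xi_i\eta_i]\dd a&=\int_0^A\E\big[(\Xi_1+\Xi_2)\rho^+(q)+\Xi_3\rho^-(q)\big]\dd a+\tO(\delta)\\
&=-\frac{1-2p}3\int_0^A\E\,\Xi_3(a;S^j)\dd a+\tO(\delta).
\end{split}
\end{equation}

\emph{The time change.} Both $\Xi_i$ and $\sigma_i$ are functions of $Y$, so in \eqref{eq:diff} we may replace $\Theta$ by its conditional mean given $Y$. We sum \eqref{eq:tau} over the steps between $0$ and $t$, omitting the gap. The sums $\delta^2\sum(p_l-p)^2$ and $\delta^2\sum(p_l-p)(Y_l-p_l)$ are $\tO(\delta^2)$ w.o.p. Hence, for grid points $t\in I_i$,
\begin{equation}\label{eq:time}
\delta^{-1}\E[\Theta(t)\mid Y]=Z(t)+(1-2p)\Upsilon_i(a,t;S^j)+\tO(\delta),
\end{equation}
where
\[
\Upsilon_i(a,t;y)=\frac{a-\gamma t}{v}\Big\{\frac{y(t)+2\Gamma(t)}3+\one_{i=1}\Gamma_\circ\Big\}.
\]

\emph{Passing to a Brownian path.} Take $X$ from Lemma \ref{lem:basic}(iii). Let $\bar X^j$ be obtained from it by setting the increments of its Brownian part to zero in the $j$th gap. Then $\bar X^j-S^j=\tO(\delta)$ on $[-2L^2,2L^2]$ w.o.p. Let $\bar\sigma_i(a)$ be the maximizer of $at-\bar X^j(t)$ on $I_i$. For $K_0$ large, $|\bar\sigma_i-\sigma_i|\le D_i+\delta^2$ w.o.p. Note also that $y(t)=at-M_{I_i}(a;y)$ at a maximizer $t$.

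By \eqref{eq:diam}, \eqref{eq:stab} and \eqref{eq:mar}, we may therefore replace $(S^j,\sigma_i)$ by $(\bar X^j,\bar\sigma_i)$ in each of the expressions
\[
\E\Psi,\qquad\int\E\,\Xi_3\dd a,\qquad\int\E[\Xi_i\Upsilon_i(a,\sigma_i)]\dd a,\qquad\int\E[\Xi_iZ(\sigma_i)]\dd a
\]
at a cost of $\tO(\delta)$. Given $n,j,k$, the law of $\bar X^j$ depends only on $v$ and $\gamma$. Substituting \eqref{eq:over} and \eqref{eq:time} into \eqref{eq:diff} now gives
\begin{equation}\label{eq:cond}
\Prob(U_n>x)-\Prob(U>x)=\delta(1-2p)c_{1,k}+\delta\int Z\dd\nu_k+\delta\sum_j\mathcal W_{j,k}+\tO(\delta^2).
\end{equation}
Here $c_{1,k}=\tO(1)$, and $\nu_k$ is a signed measure on $[-2L^2,2L^2]$ of total variation $\tO(1)$. Both depend only on $(n,k,x,v,\gamma)$.

\subsection{The lattice term}

The left side of \eqref{eq:cond} does not depend on $k$, so we may average over $k$.

\begin{lemma}\label{lem:saw}
Let $f$ have the properties in Lemma \ref{lem:thr}(iii) on a subinterval of $[0,1]$. For any set of consecutive integers $k$ with $k\delta^2$ in that interval,
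\[
\sum_k\psi\big(kp+f(k\delta^2)/\delta\big)=\tO(\mathcal E_n),\qquad\mathcal E_n=\delta^{-1}+\delta^{-3/2}Q_n^{-3/2}.
\]
\end{lemma}
\begin{proof}
Let $P(k)=kp+f(k\delta^2)/\delta$ and $E_m=|\sum_ke^{2\pi\mathrm{i}mP(k)}|$. By Lemma \ref{lem:exp}(i), it suffices to bound $\sum_{m\le1/\delta}E_m/m$. The derivative $P'$ takes values in $p+\delta[L^{-3},A/2]$, and its difference quotients are at most $-\delta^3L^{-K}$. Let $\mathcal I=p+\delta[L^{-3}/2,A]$.

If $m\mathcal I$ contains no integer, then $mP'$ stays at distance at least $m\delta L^{-3}/2$ from the integers. Lemma \ref{lem:exp}(ii) gives $E_m=\tO(1/(m\delta))$. These $m$ contribute $\tO(1/\delta)$.

For the other $m$, Lemma \ref{lem:exp}(iii) gives $E_m=\tO(m^{-1/2}\delta^{-3/2})$. Each such $m$ is a multiple of the denominator $d$ of a reduced fraction in $\mathcal I$, and $Q_n\le d\le1/\delta$. Fractions with denominators in $[b,2b)$ are at least $(2b)^{-2}$ apart, so $\mathcal I$ contains at most $1+4b^2\delta A$ of them. Summing over $b=2^lQ_n\le1/\delta$, we find that these $m$ satisfy
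\[
\sum m^{-3/2}\le K\sum_b(1+b^2\delta A)b^{-3/2}=\tO\big(Q_n^{-3/2}+\delta^{1/2}\big).\qedhere
\]
\end{proof}

Fix $j$, and let $\mathbf y$ denote the three binary words read on $I_1,I_2,I_3$. Their lengths do not depend on $k$. Let $\Pi_k(\mathbf y)$ be their probability when the gap has $k$ steps. Increasing $k$ by one shifts the means on $I_1$ by one index. The Hellinger bound for product measures and Lemma \ref{lem:design} give
\begin{equation}\label{eq:hell}
\sum_{\mathbf y}|\Pi_{k+1}(\mathbf y)-\Pi_k(\mathbf y)|\le K\Big(\sum_{|t_i|\le2L^2}(p_i-p_{i-1})^2\Big)^{1/2}=\tO(\delta^2).
\end{equation}

The event $\{J=j\}$, admissibility, $M_2$ and $M_3$ depend only on $\mathbf y$. Also
\[
M_1(a)=M_1^\circ(a)-ga+\delta\sum_{\rm gap}(p_i-p),
\]
where $M_1^\circ$ depends only on $\mathbf y$. Let $f_{\mathbf y}(g)=z((M_1^\circ-ga,M_2,M_3),w)$ for real $g\in[k_0\delta^2,2k_0\delta^2]$. Then $z_n=f_{\mathbf y}(g)-\delta\sum_{\rm gap}(p_i-p)$, and so
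\[
\mathcal W_{j,k}=\sum_{\mathbf y}\Pi_k(\mathbf y)\,\varphi_g(z_n)\,\psi\big(kp+f_{\mathbf y}(k\delta^2)/\delta\big),
\]
where the sum is over admissible $\mathbf y$ with $J=j$. For each $\mathbf y$, the factor $\varphi_g(z_n)$ is $\tO(1)$ and changes by $\tO(\delta^2)$ when $k$ increases by one. Sum by parts in $k$, using Lemma \ref{lem:thr}(iii), Lemma \ref{lem:saw} and \eqref{eq:hell}. This gives
\begin{equation}\label{eq:sawavg}
\frac1{k_0+1}\sum_{k=k_0}^{2k_0}\mathcal W_{j,k}=\tO(\delta^2\mathcal E_n)=\tO\big(\delta+\delta^{1/2}Q_n^{-3/2}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Average \eqref{eq:cond} over $k$ and apply \eqref{eq:sawavg}. Then integrate over regular designs and use the last assertion of Lemma \ref{lem:design}. The result follows, with $c_1$ and $c_2$ the averages over $k$ of $c_{1,k}$ and $\int(t^3/6)\dd\nu_k(t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

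Let $\chi$ be even and smooth, with compact support in $\R\setminus\{0\}$. Consider
\[
F^0(u)=u,\qquad F^1(u)=u+\delta^3\chi'\big((u-1/2)/\delta\big).
\]
For large $n$, both meet the requirements of the theorem. The likelihood ratio of the sample is a product of $n$ independent factors, each with mean one and variance $O(\delta^7)$. It therefore equals $1+\delta^2\Sigma_n+O_{L_2}(\delta^4)$, where
\[
\Sigma_n=\delta\sum_{i=1}^n\chi'\Big(\frac{C_i-1/2}\delta\Big)\frac{\Delta_i-C_i}{C_i(1-C_i)}
\]
is bounded in $L_2$. By Lemmas \ref{lem:rep}--\ref{lem:basic} and summation by parts, $(T_n,\Sigma_n)$ converges in law under $F^0$ to $(U+V,\Sigma)$, where $\Sigma=v^{-1/2}\int\chi'\dd\B$. At continuity points $x$ of the limit law,
\[
\Prob_{F^1}(T_n>x)-\Prob_{F^0}(T_n>x)=\delta^2\big(\E[\Sigma\one_{U+V>x}]+o(1)\big).
\]
It suffices to find $\chi$ and a continuity point $x>0$ for which this expectation is nonzero. We then take for $F_n$ whichever of $F^0,F^1$ has the larger error.

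Suppose that there are none. Integration over $x$ gives $\E[\Sigma(U+V)]=0$. Fubini's theorem applies because $U\le(2/v)M_-(0;X)\{M_-(0;X)+|X(1)|\}$ has all moments. The reflection $t\mapsto-t$ exchanges $U$ and $V$ and preserves $\Sigma$, so $\E[\Sigma U]=0$.

Let $\sigma(a)$ and $\sigma_+(a)$ be the maximizers of $at-X(t)$ over $\R$ and over $[0,\infty)$. We have $U=(2/v)\int_0^\infty(M_\R-M_+)\dd a$. Differentiating the Cameron--Martin formula in the direction $\chi$ gives
\[
\E[\Sigma M_\R(a;X)]=-\E\chi(\sigma(a)),\qquad\E[\Sigma M_+(a;X)]=-\E\chi(\sigma_+(a)).
\]
Here $\gamma=1$, so $\sigma(a)$ has the law of $a+\sigma(0)$, and $\sigma(0)$ is symmetric. It follows that
\[
\int_0^\infty\E\chi(\sigma_+(a))\dd a=\int_0^\infty\E\chi(\sigma(a))\dd a=\int_0^\infty\chi(t)\dd t
\]
for every $\chi$. Since $\sigma_+(a)$ is almost surely positive and is nondecreasing in $a$, we conclude that $\Prob(\sigma_+(1)\le r)\le r$ for all $r>0$.

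On the other hand, $\sigma_+(1)\le r$ whenever $X(t)>t$ for all $t\ge r$. For small $r$, we have $X(r)-r\ge\sqrt r$ with probability at least $c$. From there, $X(t)-t$ reaches $1$ before $0$ with probability at least $c\sqrt r$, by comparison with a Brownian motion with drift $-1$. It then stays positive forever with probability at least $c$. Thus $\Prob(\sigma_+(1)\le r)\ge c\sqrt r$, a contradiction. \qed

\section{Concluding remarks and open questions}\label{sec:final}

Up to logarithms, and for all tested values outside a null set, likelihood ratio confidence sets for current status data have coverage error of the order of the reciprocal of the effective sample size. Theorem \ref{thm:main} concerns two-sided coverage averaged over the design. For one-sided or conditional coverage, the terms of order $n^{-1/3}$ in Proposition \ref{prop:one} and in \eqref{eq:cond} need not cancel. We leave two questions open.

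\begin{question}
Is Assumption \ref{B} needed for the rate $n^{-2/3}$?
\end{question}

The term $n^{-1/2}Q_n^{-3/2}$ comes from stationary points of the exponential sums in Lemma \ref{lem:saw}. A lower bound would have to show that their contributions do not cancel when we average over the data outside the gap.

\begin{question}
Does the rate $n^{-2/3}$ hold for the other monotone response models of \cite{Ban}, and for a monotone density?
\end{question}

Lemma \ref{lem:rep} has an analogue in any one-parameter exponential family. However, \eqref{eq:tau} and the coupling of the marks use the fact that the responses take only two values.

\appendix

\section{Proofs of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:rep}}

Write the fitted values as $p+\delta a_i$, with $a_i$ nondecreasing. Relative to the constant fit $p$, the log-likelihood is
\[
\frac1v\sum_i\int_0^{a_i}\delta(Y_i-p-\delta a)\,w(a)\dd a .
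\]
For $a>0$, the set $\{i:a_i>a\}$ has the form $\{i>l\}$. The sum of $\delta(Y_i-p-\delta a)$ over this set is $at_l-S(t_l)$ plus a term that does not depend on $l$. For $a<0$, the same holds for minus the sum over $\{i:a_i<a\}=\{i\le l\}$.

The null hypothesis says that $l\ge0$ for $a>0$ and $l\le0$ for $a<0$. With or without this constraint, the largest maximizer $l(a)$ of $at_l-S(t_l)$ is nondecreasing in $a$. Hence one monotone fit attains the maximum at almost every $a$. Subtracting the two maxima gives the formula. The last assertion holds because $M_--M_+$ is nonincreasing. \qed

\subsection{Proof of Lemma \ref{lem:design}}

Regularity follows from Bernstein's inequality for binomial counts and the exponential tail of uniform spacings. For a regular design, Taylor's formula gives
\[
p_i-p=\gamma(u_i-u_*)+\kappa\delta^2t_i^2/2+\tO(\delta^3),\qquad i/n=\delta t_i .
\]
On the $i$th step, $Z'(t)=\delta^{-2}(p_i-p-\delta\gamma t)$. This proves the bounds on $p_i$ and $Z'$, and the bound on $p_i-p_{i-1}$ follows from that on the spacings.

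Let $n_+$ be the number of design points to the right of $u_*$. For $1\le i\le n_+$ we have $\E[u_i-u_*\mid n_+]=i(1-u_*)/(n_++1)$. Also $\E[(1-u_*)/(n_++1)]=(1-u_*^{n+1})/(n+1)$. With the analogous formulas on the left, this gives $\E[u_i-u_*-i/n;\,\text{regular}]=O(1/n)$. Hence $\E[Z'(t);\,\text{regular}]=\kappa t^2/2+\tO(\delta)$, and we integrate from $0$. \qed

\subsection{Proof of Lemma \ref{lem:thr}}

Equation \eqref{eq:root} can be written as
\[
\int_0^A(z-h)_+\varpi\dd a=\frac{vx}2-\int_0^A(M_2-M_3)_+\varpi\dd a,
\]
and the right side lies in $[vx/4,vx/2]$. At $z=h(\alpha)$, the left side lies between $L^{-11}\alpha^2/4$ and $3L^2\alpha^2$. This gives the first assertions. The left side of \eqref{eq:root} is convex and $C^1$ in $z$, with derivative $\int_0^\alpha\varpi$ at $z=h(\alpha)$.

(i) The left sides for $M$ and $\tilde M$ differ by at most $2Au$, and each has derivative at least $L^{-2}$ to the right of its root. So $\tilde z-z=\tO(u)$. Since $|h(\tilde\alpha)-h(\alpha)|\le|\tilde z-z|+2u$, also $\tilde\alpha-\alpha=\tO(u)$.

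Now subtract the two equations. The integrands differ by
\[
(\tilde z-z)\one_{a<\alpha}+(\tilde M_{\iota(a)}-M_{\iota(a)})-(\tilde M_3-M_3),
\]
except where $|z-h(a)|=\tO(u)$ or $|M_2-M_3|\le2u$. On these two sets the error is $\tO(u)$, and the first has measure $\tO(u)$. Integrate and divide by $\alpha$.

(ii) On $[0,A]$ we have $w(a)=1-\delta(1-2p)a/v+\tO(\delta^2)$. So at the point $z$, the $w$-weighted left side of \eqref{eq:root} equals $vx/2-\delta(1-2p)\mathcal N/v+\tO(\delta^2)$. Within distance $\tO(\delta)$ of $z$, its derivative is $\alpha+\tO(\delta)$. This proves (ii).

(iii) Put $h_g(a)=h(a)+ga$ and $\alpha_g=\alpha(M^g,w)$. By the implicit function theorem, $f$ is $C^1$ with
\[
f'(g)=\bar a(\alpha_g),\qquad\bar a(\alpha)=\int_0^\alpha aw\dd a\Big/\int_0^\alpha w\dd a .
\]
Since $1/2\le w\le2$, we have $\alpha/8\le\bar a(\alpha)\le7\alpha/8$ and $\bar a'\ge1/32$. This gives the bounds on $f'$. From $f(g)=h_g(\alpha_g)$ we get, as $g'\to g$,
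\[
h_{g'}(\alpha_{g'})-h_{g'}(\alpha_g)=(g'-g)\big(\bar a(\alpha_g)-\alpha_g+o(1)\big).
\]
Hence $\alpha_g$ is continuous, and its Dini derivatives are at most $-\alpha_g/(24L^2)$. The last assertion follows. \qed

\subsection{Proof of Lemma \ref{lem:rho}}

Let $R$ now be the centered marked walk with steps $\epsilon=\varsigma(Y'-q)$, and let $\zeta$ be its first strict ascending ladder height. We first show that
\begin{equation}\label{eq:rho}
\rho^\varsigma(q)=\E\zeta^2/(2\E\zeta).
\end{equation}
Stop the walk at an independent time $N$ with $\Prob(N=l)=(1-s)s^l$ for $l\ge0$. Let $\mathsf m$ be its maximum, $\mathsf d=\mathsf m-R_N$, and $\eta$ its overshoot. Cutting at the first maximum and at the ladder epochs factorizes the probability of a path. The walk thus consists of a geometric number of i.i.d.\ ascending segments, followed by an independent geometric number of i.i.d.\ reversed descending segments. The law of each segment is tilted by $s^{\text{length}}$. In particular, $\mathsf m$ and $\mathsf d$ are independent, and they have equal means.

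Realize the marked walk by concatenating Brownian pieces. For a Brownian motion $\B$, both $\B^2-t$ and $(\max_{[0,t]}\B-\B)^2-t$ are martingales. Optional stopping gives $\E(\mathsf d+\eta)^2=\E R_N^2=\E(\mathsf m-\mathsf d)^2$. Therefore
\[
2\E[\mathsf d\eta]+\E\eta^2=\E\mathsf m^2-2(\E\mathsf m)^2=\E\mathsf d\cdot\E\zeta_s^2/\E\zeta_s,
\]
where $\zeta_s$ is the tilted ladder height, and the last step is the second moment formula for a geometric sum.

Let $s\uparrow1$. The tilted laws converge in total variation, $\E\mathsf d\to\infty$, and $\E\mathsf d^2=O((\E\mathsf d)^2)$. Fix $r$. With probability $1-O(e^{-cr})-o(1)$, there are at least $r$ segments on each side of the maximum, and on each side the $r$ nearest have total height above $1$. On this event $\eta$ is determined by those $2r$ segments, while $\mathsf d$ is $O(r)$ plus an independent copy of $\mathsf d$. The complement is controlled by the Cauchy--Schwarz inequality. Letting $r\to\infty$ gives $\E[\mathsf d\eta]/\E\mathsf d\to\rho^\varsigma(q)$, which proves \eqref{eq:rho}.

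Take $\varsigma=+1$, and let $\zeta'$ be the absolute value of the first weak descending ladder height. Its law is a mixture of a point mass at zero and the law of the strict one. So \eqref{eq:rho} gives $\rho^-(q)=\E\zeta'^2/(2\E\zeta')$. The Wiener--Hopf factorization \cite[Chapter XII]{Fel} reads
\[
1-\E e^{u\epsilon}=(1-\E e^{u\zeta})(1-\E e^{-u\zeta'}),
\]
and all three variables are bounded. Comparing the coefficients of $u^2$ and $u^3$ gives $\rho^+-\rho^-=\E\epsilon^3/(3\E\epsilon^2)=(1-2q)/3$. \qed

\section{Technical tools}

The first result is a consequence of \cite[Theorem 3.1]{HK}.

\begin{lemma}[Anti-concentration]\label{lem:HK}
If $P:[0,1]\to\R$ is $b$-Lipschitz with $b\ge e$, then for $0<\varepsilon\le1$,
\[
\sup_{u\in\R}\Prob\Big(\Big|\sup_{[0,1]}(\B+P)-u\Big|\le\varepsilon\Big)\le Kb^3\varepsilon\log^2(b/\varepsilon).
\]
\end{lemma}

The next is a special case of Sakhanenko's theorem \cite{Sak}.

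\begin{lemma}[Strong approximation]\label{lem:sak}
Let $\epsilon_1,\dots,\epsilon_m$ be independent and centered, with $|\epsilon_i|\le1$. They can be coupled with independent centered Gaussian variables $\epsilon_i'$ of the same variances so that, for an absolute constant $c$,
\[
\E\exp\Big(c\max_{l\le m}\Big|\sum_{i\le l}(\epsilon_i-\epsilon_i')\Big|\Big)\le1+\sqrt m .
\]
\end{lemma}

The following expansion is due to Mikhailov \cite{Mik}; see also \cite{Nea}. It is stated there at the integers, with a continuity correction. The form below follows by Taylor's formula.

\begin{lemma}[Bernoulli sums]\label{lem:Mik}
Let $N$ be a sum of independent Bernoulli variables, with mean $m$, variance $s^2\ge1$ and third cumulant $\kappa_3$. Uniformly in $u\in\R$, with $y=(u-m)/s$,
\[
\Prob(N\le u)=\Phi(y)+\frac{\kappa_3}{6s^3}(1-y^2)\varphi(y)-\frac{\psi(u)}s\varphi(y)+O(s^{-2}),
\]
where $\Phi$ and $\varphi$ are the standard normal distribution function and density.
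\end{lemma}

\begin{lemma}[Exponential sums]\label{lem:exp}
Let $k$ range over $N$ consecutive integers, and let $P$ be a real $C^1$ function with monotone derivative.
\begin{enumerate}
\item[(i)] For $b\ge1$, $\ |\sum_k\psi(P(k))|\le KN/b+K\sum_{m\le b}m^{-1}|\sum_ke^{2\pi\mathrm{i}mP(k)}|$.
\item[(ii)] If $P'$ stays at distance at least $\varepsilon$ from the integers, then $|\sum_ke^{2\pi\mathrm{i}P(k)}|\le K/\varepsilon$.
\item[(iii)] If $P'$ ranges over an interval of length $b$, and its difference quotients have absolute value at least $\varepsilon\in(0,1]$, then $|\sum_ke^{2\pi\mathrm{i}P(k)}|\le K(b+1)\varepsilon^{-1/2}$.
\end{enumerate}
\end{lemma}

Part (i) combines the Erd\H os--Tur\'an and Koksma inequalities \cite[Chapter 2]{KN}, and (ii) is the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. Part (iii) is van der Corput's second derivative test. It follows from (ii) after discarding the $O((b+1)\varepsilon^{-1/2})$ indices at which $P'$ is within $\sqrt\varepsilon$ of an integer.

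\end{document}
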